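\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GFF}{\mathrm{GFF}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\PPP}{\mathrm{PPP}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\ZDM}{\mathrm{Z}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{Var}

\title{A short proof of the limit law for the extreme local extrema\\ of the sine-Gordon field}
\author{Claude}
\date{Autonomous unpublished manuscript}

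\begin{document}
\maketitle

\begin{abstract}
Hofstetter showed that for $\beta<6\pi$ the high local maxima of the massive sine-Gordon field on the two-dimensional torus converge to a Poisson point process with random intensity $\ZDM^\SG(dx)\otimes e^{-\sqrt{8\pi}h}dh$. We give a short proof of this theorem. Like the original, it starts from the Bauerschmidt--Hofstetter coupling and from known results on the Gaussian free field in a square. The main step is a Cameron--Martin argument, which shows that a limit of this form persists when a continuous, possibly dependent, field is added to a Gaussian field.
\end{abstract}

\section{Introduction and main result}

Let $\Omega=\R^2/\Z^2$ be the unit torus, with distance $|\cdot|$. For $1/\epsilon\in\N$, let $\Omega_\epsilon=\epsilon\Z^2/\Z^2$. On functions on $\Omega_\epsilon$ we use the inner product $\avg{f,g}_\epsilon=\epsilon^2\sum_x f(x)\overline{g(x)}$ and the Laplacian $\Delta^\epsilon f(x)=\epsilon^{-2}\sum_{y\sim x}(f(y)-f(x))$. The lattice sine-Gordon field $\Phi^{\SG_\epsilon}$ with parameters $m,z,\beta$ is the random element of $\R^{\Omega_\epsilon}$ with law
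\begin{equation}\label{eq:SG}
\nu^{\SG_\epsilon}(d\varphi)\propto
\exp\Big[-\frac12\avg{\varphi,(-\Delta^\epsilon+m^2)\varphi}_\epsilon
-\epsilon^2\sum_{x\in\Omega_\epsilon}2z\epsilon^{-\beta/4\pi}\cos(\sqrt\beta\varphi(x))\Big]d\varphi .
\end{equation}
The case $z=0$ is the massive Gaussian free field (GFF).

For $\varphi\in\R^{\Omega_\epsilon}$, let $\Theta_r(\varphi)$ be its set of $r$-local maxima, that is, of points $x$ with $\varphi(x)\geq\varphi(y)$ whenever $|x-y|\leq r$. Put
\[
\alpha=\sqrt{8\pi},\qquad
m_\epsilon=\frac1{\sqrt{2\pi}}\Big(2\log\frac1\epsilon-\frac34\log\log\frac1\epsilon\Big).
\]
Given radii $r_\epsilon$, the extremal process of the sine-Gordon field is the point measure
\begin{equation}
\eta^\SG_\epsilon=\sum_{x\in\Theta_{r_\epsilon}(\Phi^{\SG_\epsilon})}\delta_x\otimes\delta_{\Phi^{\SG_\epsilon}(x)-m_\epsilon}
\end{equation}
on $\Omega\times\R$. Spaces of Radon measures always carry the vague topology. For a random measure $\Lambda$, we write $\PPP(\Lambda)$ for the Cox process which, given $\Lambda$, is Poisson with intensity $\Lambda$. The purpose of this note is to give a new proof of the following result, which is \cite[Theorem 1.1]{H}.

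\begin{theorem}\label{thm:main}
Let $m>0$, $z\in\R$ and $0<\beta<6\pi$. There exists an a.s.\ finite random measure $\ZDM^\SG$ on $\Omega$, which a.s.\ gives positive mass to each non-empty open set, with the following property. Whenever $r_\epsilon\to0$ and $r_\epsilon/\epsilon\to\infty$,
\begin{equation}
\eta_\epsilon^\SG\to\PPP(\ZDM^\SG(dx)\otimes e^{-\alpha h}dh)
\qquad\text{in distribution as }\epsilon\to0 .
\end{equation}
\end{theorem}

By \cite{BH}, the sine-Gordon field is a GFF on the torus plus a field with a continuous limit. By \cite{BL1}, the theorem holds for the massless GFF in a square with zero boundary values. Two obstacles lie between these facts and Theorem~\ref{thm:main}.

The first is that the continuous field depends on the GFF. In \cite{H}, independence is restored by discarding the scales of this field below a cut-off $s$ and decomposing the Gaussian part again. The cut-off is then removed by a second comparison of local maxima, and $\ZDM^\SG$ is constructed as a limit $s\to0$. We keep the dependence instead. An exponential tilt of the underlying Gaussian noise shifts the GFF by a \emph{deterministic} function, so the limiting extremal process is a Cox process under every such tilt. It is therefore a Cox process conditionally on the noise. Given the noise, the continuous field is deterministic.

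The second obstacle is the change of mass and boundary condition. In \cite[Appendix A]{H}, the proof of \cite{BL1} and the level set estimates of \cite{DZ} are adapted to the massive field on the torus. We use the results for the square only as statements. The mass is absorbed into the dependent continuous field. Cutting the torus along two circles leaves a square, at the price of a harmonic field, and translation invariance shows that the limit has no points on the cut. No bound on the size of level sets is needed.

\section{Existing results and related work}

We state the three published theorems on which the proof rests, and then say where its ideas come from. All three theorems are also inputs to \cite{H}. No result proved in \cite{H} is used.

\subsection{Extreme values of the Gaussian free field in a square}\label{sec:square}

Let $U=(0,1)^2$ and $U_\epsilon=U\cap\epsilon\Z^2$. Let $X_\epsilon^U$ be the massless GFF on $U_\epsilon$ with zero boundary values, whose density is proportional to $\exp(-\frac12\avg{\varphi,-\Delta^\epsilon\varphi}_\epsilon)$. This is one half of the field in \cite{BL1,DZ}, with $N=1/\epsilon$. In this subsection distances are measured in the plane. The standard Green function estimate \cite[Lemma 2.6]{BL1} reads
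\begin{equation}\label{eq:varU}
\var X_\epsilon^U(x)=\frac1{2\pi}\log\frac1\epsilon+O(1),\qquad\text{uniformly on compact subsets of }U.
\end{equation}

The centred maximum of $X_\epsilon^U$ was shown to be tight in \cite{BZ} and to converge in \cite{BDZ}. Ding and Zeitouni proved that two high points are never at a mesoscopic distance, and Biskup and Louidor found the limit of the extremal process.

\begin{theorem}[{\cite[Theorem 1.1]{DZ}}]\label{thm:DZ}
For every $\lambda>0$,
\[
\lim_{R\to\infty}\limsup_{\epsilon\to0}
\P\big(\exists x,y\in U_\epsilon\colon X_\epsilon^U(x),X_\epsilon^U(y)\geq m_\epsilon-\lambda,\ R\epsilon\leq|x-y|\leq1/R\big)=0 .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BL1}}]\label{thm:BL}
There is an a.s.\ finite random measure $\ZDM^U$ on $[0,1]^2$, a.s.\ positive on each non-empty open set, such that whenever $r_\epsilon\to0$ and $r_\epsilon/\epsilon\to\infty$,
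\[
\sum_{x\in\Theta_{r_\epsilon}(X^U_\epsilon)}\delta_x\otimes\delta_{X_\epsilon^U(x)-m_\epsilon}
\to\PPP(\ZDM^U(dx)\otimes e^{-\alpha h}dh)\qquad\text{in distribution.}
\]
\end{theorem}

In \cite{BL1}, local maxima are defined with $\ell^1$ balls instead of Euclidean balls. This makes no difference. If $x$ is a local maximum in only one of the two senses, there is a higher point at a distance between $r_\epsilon/\sqrt2$ and $r_\epsilon$ from $x$. By Theorem~\ref{thm:DZ}, with probability tending to one this happens for no $x$ above level $m_\epsilon-\lambda$.

\subsection{Coupling of the sine-Gordon field with the GFF}

Let $\Omega_\epsilon^*=\{k\in2\pi\Z^2\colon-\pi/\epsilon<k_1,k_2\leq\pi/\epsilon\}$. The function $e_k(x)=e^{ik\cdot x}$ is an eigenfunction of $-\Delta^\epsilon$ with eigenvalue $\mu_\epsilon(k)=\epsilon^{-2}\sum_{i=1}^2(2-2\cos\epsilon k_i)$. For $|k_1|,|k_2|\leq\pi/\epsilon$,
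\begin{equation}\label{eq:mu}
\frac4{\pi^2}|k|^2\leq\mu_\epsilon(k)\leq|k|^2,\qquad |k|^2-\mu_\epsilon(k)\leq\epsilon^2|k|^4 .
\end{equation}
Let $W=(\hat W(k))_{k\in2\pi\Z^2}$ be standard complex Brownian motions, independent except that $\hat W(-k)=\overline{\hat W(k)}$, with $\hat W(0)$ a standard real Brownian motion. In \cite{BH}, the massive GFFs for all $\epsilon$ are realised together as
\begin{equation}\label{eq:GFF}
\Phi^{\GFF_\epsilon}=\sum_{k\in\Omega_\epsilon^*}\frac{B_\epsilon(k)}{\sqrt{\mu_\epsilon(k)+m^2}}\,e_k,
\qquad
B_\epsilon(k)=\sqrt{\mu_\epsilon(k)+m^2}\int_0^\infty e^{-t(\mu_\epsilon(k)+m^2)/2}\,d\hat W_t(k).
\end{equation}
(Modes with some $k_i=\pi/\epsilon$ are to be paired modulo $2\pi/\epsilon$ so that the field is real. This plays no role below.) The variables $B_\epsilon(k)$, $k\in\Omega_\epsilon^*$, are orthonormal in $L^2(\P)$. For fixed $k$, they converge in $L^2(\P)$ as $\epsilon\to0$.

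\begin{theorem}[{\cite[Section 3]{BH}}]\label{thm:BH}
Let $m>0$, $z\in\R$ and $0<\beta<6\pi$. There are fields $\Phi^{\SG_\epsilon}\sim\nu^{\SG_\epsilon}$ and a random function $\Phi^\Delta\in C(\Omega)$, all measurable with respect to $W$, such that
\begin{equation}\label{eq:BH}
\E\max_{\Omega_\epsilon}\big|\Phi^{\SG_\epsilon}-\Phi^{\GFF_\epsilon}-\Phi^\Delta\big|\to0\qquad\text{as }\epsilon\to0 .
\end{equation}
\end{theorem}

In the notation of \cite{BH}, there are difference fields $\Phi_t^{\Delta_\epsilon}$ for $t,\epsilon\geq0$, with $\Phi_0^{\Delta_\epsilon}=\Phi^{\SG_\epsilon}-\Phi^{\GFF_\epsilon}$ and $\Phi_0^{\Delta_0}=\Phi^\Delta$. It is shown there that $\E\max_{\Omega_\epsilon}|\Phi_t^{\Delta_\epsilon}-\Phi_t^{\Delta_0}|\to0$ for each $t>0$, and that $\|\Phi_0^{\Delta_\epsilon}-\Phi_t^{\Delta_\epsilon}\|_\infty\leq Ct^{1-\beta/8\pi}$ uniformly in $\epsilon\geq0$. Together these give \eqref{eq:BH}. The introduction of \cite{BH} takes $m=1$, but the estimates behind the coupling \cite[Section 2]{BH} are proved for every $m>0$; see also the summary in \cite[Section 2.2]{H}.

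\subsection{Related arguments}

The closest earlier work is \cite{H}. The matching of the local maxima of two fields by means of Theorem~\ref{thm:DZ} goes back to \cite[Section 4]{BL1} and is also used in \cite{H}. Lemma~\ref{lem:shift} below is a version of it in which clusters are counted instead of points. The rule that an independent harmonic field $H$ multiplies the intensity by $e^{\alpha H}$ is due to Biskup and Louidor \cite{BL1,BL2}. So is the observation that the intensity can be recovered from the point process \cite[Section 1.1]{BL1}.

For the GFF with zero boundary values, Biskup, Gufler and Louidor \cite[Theorem 2.3]{BGL} proved joint convergence of the extremal process and the field. Their formula for the joint Laplace transform has the same Cameron--Martin form as \eqref{eq:tilt} below. Cameron--Martin shifts are also the basis of Shamov's characterisation of Gaussian multiplicative chaos \cite{S}. We do not use the results of these two papers, nor any theory of multiplicative chaos.

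\section{Proof of the main theorem}

Fix radii with $r_\epsilon\to0$ and $r_\epsilon/\epsilon\to\infty$. We regard $U$ as an open subset of $\Omega$. Its complement is the cut $S=\{x_1=0\}\cup\{x_2=0\}$, on which we set $X^U_\epsilon=0$. The plan is to write $\Phi^{\SG_\epsilon}$ as the sum of $X_\epsilon^U$, an independent continuous field and a dependent continuous field. We then add the two continuous fields in turn, working on $U$. The cut is dealt with last.

Lattice functions are extended to $\Omega$ by bilinear interpolation in each plaquette. We give $C(U)$ the topology of locally uniform convergence, and write $\cM$ for the space of Radon measures on $U\times\R$. Both spaces are Polish.

\subsection{Decomposition of the field}

On the probability space of Theorem~\ref{thm:BH}, define
\begin{equation}\label{eq:X}
X_\epsilon=\sum_{k\in\Omega_\epsilon^*\setminus\{0\}}\frac{B_\epsilon(k)}{\sqrt{\mu_\epsilon(k)}}\,(e_k-\mathbf 1_{k_2=0}).
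\end{equation}
This is the massless GFF on the torus, with the additive constant chosen so that its average over the circle $\{x_1=0\}$ is zero. Thus $X_\epsilon$ is a standard Gaussian vector in the space $\cH$ of real lattice functions with zero average over this circle, for the inner product $\cE(\varphi,\psi)=\avg{\varphi,-\Delta^\epsilon\psi}_\epsilon$.

The circle is part of $S$, so the functions vanishing on $S$ form a subspace of $\cH$. Its $\cE$-orthogonal complement consists of the elements of $\cH$ that are discrete harmonic on $U_\epsilon$. Projecting $X_\epsilon$ onto these two subspaces, we obtain
\begin{equation}\label{eq:decomposition}
X_\epsilon=X_\epsilon^U+H_\epsilon,\qquad \Phi^{\SG_\epsilon}=X_\epsilon+D_\epsilon .
\end{equation}
Here $X_\epsilon^U$ has the law described in Section~\ref{sec:square}. The field $H_\epsilon$ is centred Gaussian, harmonic on $U_\epsilon$ and independent of $X_\epsilon^U$. The second identity is the definition of $D_\epsilon$.

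\begin{lemma}\label{lem:continuous}
As $\epsilon\to0$:
\begin{enumerate}
\item[(a)] $D_\epsilon$ converges in probability in $C(\Omega)$ to a $W$-measurable limit $D$;
\item[(b)] $H_\epsilon$ converges in distribution in $C(U)$ to a limit $H$.
\end{enumerate}
\end{lemma}

\subsection{Convergence of the continuous fields: proof of Lemma~\ref{lem:continuous}}

\begin{proof}[Proof of (a)]
By Theorem~\ref{thm:BH}, it suffices to consider
\[
\Phi^{\GFF_\epsilon}-X_\epsilon=\frac{B_\epsilon(0)}m
+\sum_{k\neq0}\Big(\frac1{\sqrt{\mu_\epsilon(k)+m^2}}-\frac1{\sqrt{\mu_\epsilon(k)}}\Big)B_\epsilon(k)e_k
+\sum_{k\neq0,\,k_2=0}\frac{B_\epsilon(k)}{\sqrt{\mu_\epsilon(k)}},
\]
where $k\in\Omega_\epsilon^*$. For fixed $k$, each random coefficient converges in $L^2(\P)$ to a $W$-measurable limit, so we only need to bound the tails $|k|>L$ uniformly in $\epsilon$. By \eqref{eq:mu}, the bracket in the first sum is $O(|k|^{-3})$. Its tail therefore has expected supremum norm $O(1/L)$. The second sum does not depend on $x$, and by orthonormality its tail has variance $O(1/L)$.
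\end{proof}

\begin{proof}[Proof of (b)]
We first show tightness. By \eqref{eq:mu}, $1/\mu_\epsilon(k)=|k|^{-2}+O(\epsilon^2)$. The modes with $k_2=0$ contribute $O(1)$ to the variance of \eqref{eq:X}. Hence
\[
\var X_\epsilon(x)=\sum_{k\in\Omega_\epsilon^*\setminus\{0\}}|k|^{-2}+O(1)=\frac1{2\pi}\log\frac1\epsilon+O(1).
\]
By \eqref{eq:varU}, $\var H_\epsilon=\var X_\epsilon-\var X_\epsilon^U$ is bounded on compact subsets of $U$, uniformly in $\epsilon$.

Consequently the discrete harmonic functions $x\mapsto\E[YH_\epsilon(x)]$, with $\E Y^2\leq1$, are locally bounded uniformly in $Y$ and $\epsilon$. Recall the difference estimate \cite[Theorem 6.3.8]{LL}: if $u$ is discrete harmonic in a ball of radius $\delta$ around $x$, then $|u(y)-u(x)|\leq C(\epsilon/\delta)\sup|u|$ for $y\sim x$, where the supremum is over the ball and its boundary. We apply this and take the supremum over $Y$. For each closed square $K\subset U$ and all small $\epsilon$, we get
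\[
\|H_\epsilon(x)-H_\epsilon(y)\|_{L^2(\P)}\leq C_K|x-y|,\qquad x,y\in K .
\]
Since $H_\epsilon$ is Gaussian, Kolmogorov's criterion gives tightness in $C(U)$.

To see that the limit point is unique, it is enough to show that for every $\rho\in C_c(U)$ the variance of the centred Gaussian variable $\avg{H_\epsilon,\rho}_\epsilon$ converges. The functions $s_k(x)=2\sin(k_1x_1)\sin(k_2x_2)$, for $k\in\pi\{1,\dots,1/\epsilon-1\}^2$, are an orthonormal eigenbasis of $-\Delta^\epsilon$ on $U_\epsilon$ with zero boundary values. The eigenvalues are again $\mu_\epsilon(k)$. By the independence of $X^U_\epsilon$ and $H_\epsilon$,
\[
\var\avg{H_\epsilon,\rho}_\epsilon
=\sum_{k\in\Omega_\epsilon^*\setminus\{0\}}\frac{|\avg{e_k-\mathbf 1_{k_2=0},\rho}_\epsilon|^2}{\mu_\epsilon(k)}
-\sum_{k\in\pi\{1,\dots,1/\epsilon-1\}^2}\frac{\avg{s_k,\rho}_\epsilon^2}{\mu_\epsilon(k)} .
\]
Each term converges, because the inner products are Riemann sums. By \eqref{eq:mu} and Parseval's identity, the terms with $|k|>L$ contribute $O(\|\rho\|_\infty^2/L)$ uniformly in $\epsilon$. So the variance converges.
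\end{proof}

\subsection{Convergence to a Cox process: proof of Theorem~\ref{thm:main}}

For $\varphi\in\R^{\Omega_\epsilon}$ and a random Radon measure $\ZDM$ on $U$, write
\[
\eta_\epsilon(\varphi)=\sum_{x\in\Theta_{r_\epsilon}(\varphi)\cap U}\delta_x\otimes\delta_{\varphi(x)-m_\epsilon}\in\cM,
\qquad
\Cox(\ZDM)=\PPP(\ZDM(dx)\otimes e^{-\alpha h}dh).
\]
A \emph{test function} is a non-negative $f\in C_c(U\times\R)$, and $\avg{\eta,f}$ denotes $\int f\,d\eta$. The Laplace functionals $\E e^{-\avg{\eta,f}}$ determine laws on $\cM$ and their convergence \cite[Chapters 2 and 4]{K}. For $g\in C(U)$, put
\[
f^g(x,h)=f(x,h+g(x)),\qquad \bar f(x)=\int_\R(1-e^{-f(x,h)})e^{-\alpha h}dh .
\]
Then $f^g$ is a test function, and $(\eta,g)\mapsto\avg{\eta,f^g}$ is continuous on $\cM\times C(U)$. The formula for the Laplace functional of a Poisson process and a change of variables in $h$ give, for deterministic $g$,
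\begin{equation}\label{eq:laplace}
\E e^{-\avg{\eta,f^g}}=\E e^{-\avg{e^{\alpha g}\ZDM,\bar f}}\qquad\text{if }\eta\sim\Cox(\ZDM).
\end{equation}

We call random fields $(\varphi_\epsilon)$ \emph{separated} if for every compact $K\subset U$ and every $\lambda>0$,
\begin{equation}\label{eq:separated}
\lim_{R\to\infty}\limsup_{\epsilon\to0}
\P\big(\exists x,y\in K\cap\Omega_\epsilon\colon\varphi_\epsilon(x),\varphi_\epsilon(y)\geq m_\epsilon-\lambda,\ R\epsilon\leq|x-y|\leq1/R\big)=0 .
\end{equation}
A field has \emph{no ties} if its values on $U_\epsilon$ are a.s.\ distinct. This holds for $X_\epsilon^U$, $X_\epsilon$ and $\Phi^{\SG_\epsilon}$, since the difference of any two of their values has a density.

The next two statements are proved in Sections~\ref{sec:shift} and~\ref{sec:dependent}. The first says that, in the limit, adding a continuous field only changes the heights of the points.

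\begin{lemma}\label{lem:shift}
Let $\varphi_\epsilon$ and $g_\epsilon$ be random fields such that $(\varphi_\epsilon)$ is separated, and $\varphi_\epsilon$ and $\varphi_\epsilon+g_\epsilon$ have no ties. Assume that $(\eta_\epsilon(\varphi_\epsilon),g_\epsilon)\to(\eta,g)$ in distribution in $\cM\times C(U)$. Then $(\varphi_\epsilon+g_\epsilon)$ is separated, and for every test function $f$,
\begin{equation}\label{eq:shift}
\E e^{-\avg{\eta_\epsilon(\varphi_\epsilon+g_\epsilon),f}}\to\E e^{-\avg{\eta,f^g}} .
\end{equation}
In particular, if $\eta\sim\Cox(\ZDM)$ and $g$ is independent of $\eta$, then $\eta_\epsilon(\varphi_\epsilon+g_\epsilon)\to\Cox(e^{\alpha g}\ZDM)$ in distribution, with $g$ and $\ZDM$ independent.
\end{lemma}

The second says that for a Gaussian field the independence assumption can be dropped.

\begin{proposition}\label{prop:dependent}
Let $\xi=(\xi_j)_{j\geq1}$ and the fields $X_\epsilon$ be centred and jointly Gaussian, and let $D_\epsilon$ be random fields on the same probability space. Assume that $X_\epsilon$ and $X_\epsilon+D_\epsilon$ have no ties, and that
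\begin{enumerate}
\item[(i)] $(X_\epsilon)$ is separated and $\eta_\epsilon(X_\epsilon)\to\Cox(\ZDM)$ in distribution;
\item[(ii)] for each $j$, the function $x\mapsto\E[\xi_jX_\epsilon(x)]$ converges in $C(U)$;
\item[(iii)] $D_\epsilon\to D$ in probability in $C(U)$, where $D$ is $\xi$-measurable.
\end{enumerate}
Then $\eta_\epsilon(X_\epsilon+D_\epsilon)\to\Cox(e^{\alpha D}\ZDM)$ in distribution, for some coupling of $D$ and $\ZDM$. This coupling is determined by the law of $\ZDM$, the law of $(\xi,D)$ and the limits in (ii).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Convergence away from the cut.} By Theorems~\ref{thm:DZ} and~\ref{thm:BL}, $(X_\epsilon^U)$ is separated and $\eta_\epsilon(X_\epsilon^U)\to\Cox(\ZDM^U)$. Here we use that small balls centred in a compact subset of $U$ are the same in the plane and on the torus. Since $H_\epsilon$ is independent of $X_\epsilon^U$, Lemmas~\ref{lem:continuous}(b) and~\ref{lem:shift} show that $X_\epsilon=X_\epsilon^U+H_\epsilon$ satisfies (i), with $\ZDM=e^{\alpha H}\ZDM^U$.

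Let $\xi$ list the real and imaginary parts of $\hat W_t(k)$, for $k\in2\pi\Z^2$ and rational $t>0$. These generate the same $\sigma$-algebra as $W$, so (iii) is Lemma~\ref{lem:continuous}(a). If $\xi_j$ comes from the mode $k$, then for small $\epsilon$ only the terms $\pm k$ in \eqref{eq:X} contribute to $\E[\xi_jX_\epsilon(x)]$. Since $B_\epsilon(\pm k)$ converges in $L^2(\P)$, (ii) holds. Proposition~\ref{prop:dependent} now gives
\begin{equation}\label{eq:onU}
\eta_\epsilon^\SG\big|_{U\times\R}=\eta_\epsilon(X_\epsilon+D_\epsilon)\to\Cox(\ZDM^\SG),
\qquad\ZDM^\SG:=e^{\alpha D}\ZDM .
\end{equation}
The law of $\ZDM^\SG$ does not depend on $(r_\epsilon)$, by the last sentence of the proposition. We extend $\ZDM^\SG$ to $\Omega$ by setting $\ZDM^\SG(S)=0$. It a.s.\ charges every non-empty open set, because $\ZDM^U$ does, the factors $e^{\alpha H}$ and $e^{\alpha D}$ are positive, and $U$ is open and dense.

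\emph{The cut.} The law \eqref{eq:SG} is invariant under lattice translations. For small $\epsilon$, four lattice translates of $K=[1/8,7/8]^2$ cover $\Omega$. By \eqref{eq:onU}, $\eta_\epsilon^\SG(K\times[-\lambda,\lambda])$ is tight for each $\lambda$, and hence so is $\eta_\epsilon^\SG(\Omega\times[-\lambda,\lambda])$. Thus the random measures $\eta_\epsilon^\SG$ on $\Omega\times\R$ are tight.

Let $\eta$ be a limit point. Every $v\in\Omega$ is a limit of lattice vectors, so the law of $\eta$ is invariant under all translations of $\Omega$. Since $S$ has zero area, Tonelli's theorem gives
\[
\E\,\eta(S\times\R)=\E\int_\Omega\eta\big((S+v)\times\R\big)\,dv=\E\int\mathrm{Leb}(x-S)\,\eta(dx\,dh)=0 .
\]
So $\eta$ is concentrated on $U\times\R$, and \eqref{eq:onU} identifies its law as $\PPP(\ZDM^\SG(dx)\otimes e^{-\alpha h}dh)$. This proves the convergence. Finally, $\eta(\Omega\times[0,1])$ is a.s.\ finite, which forces $\ZDM^\SG(\Omega)<\infty$ a.s.
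\end{proof}

\subsection{Adding a continuous field: proof of Lemma~\ref{lem:shift}}\label{sec:shift}

\begin{proof}
For compact $K\subset U$, the variables $\sup_K|g_\epsilon|$ are tight. When $\sup_K|g_\epsilon|\leq M$, the event in \eqref{eq:separated} for $\varphi_\epsilon+g_\epsilon$ and $\lambda$ implies the event for $\varphi_\epsilon$ and $\lambda+M$. Hence $(\varphi_\epsilon+g_\epsilon)$ is separated.

Let $f$ be supported in $K_0\times[-\lambda,\lambda]$, with $K_0\subset U$ compact, and let $K\subset U$ be a compact neighbourhood of $K_0$. Put $F(x)=f(x,\varphi_\epsilon(x)+g_\epsilon(x)-m_\epsilon)$, with $F=0$ on $S$. By the continuous mapping theorem, $\avg{\eta_\epsilon(\varphi_\epsilon),f^{g_\epsilon}}\to\avg{\eta,f^g}$ in distribution. For \eqref{eq:shift} it therefore suffices to show that
\begin{equation}\label{eq:difference}
\avg{\eta_\epsilon(\varphi_\epsilon+g_\epsilon),f}-\avg{\eta_\epsilon(\varphi_\epsilon),f^{g_\epsilon}}
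=\sum_{x\in\Theta_{r_\epsilon}(\varphi_\epsilon+g_\epsilon)}F(x)-\sum_{x\in\Theta_{r_\epsilon}(\varphi_\epsilon)}F(x)
\end{equation}
tends to zero in probability.

Let $\Gamma=\{x\in K\cap\Omega_\epsilon\colon\varphi_\epsilon(x)\geq m_\epsilon-\lambda-M\}$. Let $A_\epsilon$ be the event that $\sup_K|g_\epsilon|\leq M$ and no two points of $\Gamma$ are at a distance in $[R\epsilon,1/R]$. By choosing $M$ and then $R$ large, we can make $\limsup_\epsilon\P(A_\epsilon^c)$ as small as we like. We work on $A_\epsilon$, with $\epsilon$ so small that $2R\epsilon\leq r_\epsilon\leq1/R$ and the closed $r_\epsilon$-neighbourhood of $K_0$ lies in $K$. Then $|x-y|<R\epsilon$ is an equivalence relation on $\Gamma$. Call its classes clusters. Distinct clusters are more than $1/R$ apart, so there are at most $CR^2$ of them.

Let $\psi$ be either $\varphi_\epsilon$ or $\varphi_\epsilon+g_\epsilon$, and suppose that $F(x)\neq0$. Then $x\in K_0$ and $(\varphi_\epsilon+g_\epsilon)(x)\geq m_\epsilon-\lambda$, so $x\in\Gamma$. For either choice of $\psi$, any $y$ with $|x-y|\leq r_\epsilon$ and $\psi(y)\geq\psi(x)$ also lies in $\Gamma$, and hence in the cluster of $x$. Conversely, this cluster lies within distance $r_\epsilon$ of $x$. Thus $x\in\Theta_{r_\epsilon}(\psi)$ if and only if $x$ maximises $\psi$ on its cluster.

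It follows that \eqref{eq:difference} equals $\sum_Q(F(x'_Q)-F(x_Q))$, where $x_Q$ and $x'_Q$ are the unique maximisers of $\varphi_\epsilon$ and of $\varphi_\epsilon+g_\epsilon$ on the cluster $Q$. These points satisfy $|x'_Q-x_Q|<R\epsilon$ and
\[
0\leq(\varphi_\epsilon+g_\epsilon)(x'_Q)-(\varphi_\epsilon+g_\epsilon)(x_Q)\leq g_\epsilon(x'_Q)-g_\epsilon(x_Q)\leq w_\epsilon,
\]
where $w_\epsilon=\sup\{|g_\epsilon(x)-g_\epsilon(y)|\colon x,y\in K,\ |x-y|\leq R\epsilon\}$. So on $A_\epsilon$ the absolute value of \eqref{eq:difference} is at most $CR^2\omega_f(R\epsilon+w_\epsilon)$, where $\omega_f$ is the modulus of continuity of $f$. Tightness of $(g_\epsilon)$ in $C(U)$ implies that $w_\epsilon\to0$ in probability. This proves \eqref{eq:shift}. The last claim of the lemma follows by conditioning on $g$ and using \eqref{eq:laplace}.
\end{proof}

\subsection{Conditioning on the noise: proof of Proposition~\ref{prop:dependent}}\label{sec:dependent}

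We first recover the random measure from the points. For $\eta\in\cM$, let $\zeta(\eta)$ be the vague limit on $U$ of
\[
\zeta_n(dx)=\alpha e^{-\alpha n}\,\eta(dx\times[-n,0])
\]
as $n\to\infty$, and let $\zeta(\eta)=0$ if there is no limit. This defines a measurable map. Suppose that $\eta$ is a Cox process directed by $\ZDM(dx)\otimes e^{-\alpha h}dh$, and let $u\in C_c(U)$. Given $\ZDM$, the variable $\avg{\zeta_n,u}$ has mean $(1-e^{-\alpha n})\avg{\ZDM,u}$ and variance at most $\alpha e^{-\alpha n}\avg{\ZDM,u^2}$. It therefore converges a.s.\ to $\avg{\ZDM,u}$. Countably many $u$ determine vague convergence, so $\zeta(\eta)=\ZDM$ a.s.

For a test function $f$ and $g\in C(U)$, set
\[
G_f(\eta,g)=e^{-\avg{\eta,f^g}}-e^{-\avg{e^{\alpha g}\zeta(\eta),\bar f}} .
\]
This is bounded, measurable in $\eta$ and continuous in $g$. By \eqref{eq:laplace}, for deterministic $g$,
\begin{equation}\label{eq:linear}
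\E\,G_f(\eta,g)=0\qquad\text{whenever $\eta\sim\Cox(\ZDM')$ for some random Radon measure $\ZDM'$ on $U$.}
\end{equation}
The point is that this identity is linear in the law of $\eta$ and does not involve $\ZDM'$.

\begin{proof}[Proof of Proposition~\ref{prop:dependent}]
The triples $(\eta_\epsilon(X_\epsilon),\xi,D_\epsilon)$ are tight in $\cM\times\R^\N\times C(U)$. Let $(\eta,\xi,D)$ be a limit in distribution along a subsequence. By (iii), its last two components have the law of the original pair $(\xi,D)$. In particular, $D$ is still the same measurable function of $\xi$.

Let $\ell$ be a finite linear combination of the $\xi_j$, and put $Y_\ell=e^{\ell-\frac12\var\ell}$. By (ii), the deterministic functions $g^\ell_\epsilon(x)=\E[\ell X_\epsilon(x)]$ converge in $C(U)$ to some $g^\ell$. For every test function $f$, along the subsequence,
\begin{equation}\label{eq:tilt}
\E\big[Y_\ell\,e^{-\avg{\eta,f}}\big]
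=\lim_\epsilon\E\big[Y_\ell\,e^{-\avg{\eta_\epsilon(X_\epsilon),f}}\big]
=\lim_\epsilon\E e^{-\avg{\eta_\epsilon(X_\epsilon+g_\epsilon^\ell),f}}
=\E e^{-\avg{e^{\alpha g^\ell}\ZDM,\bar f}} .
\end{equation}
The first equality holds by uniform integrability, since $Y_\ell$ does not depend on $\epsilon$. The second is the finite-dimensional Cameron--Martin formula. The third follows from (i) and Lemma~\ref{lem:shift}. That lemma applies because the differences $X_\epsilon(x)-X_\epsilon(y)$ are non-degenerate Gaussian variables, so that $X_\epsilon+g_\epsilon^\ell$ has no ties.

The variables $Y_\ell$ span a dense subspace of $L^2(\sigma(\xi))$. Indeed, if $V$ is orthogonal to all of them, then $\E[V\mid\xi_1,\dots,\xi_n]=0$ for every $n$ by uniqueness of Laplace transforms, and so $V=0$. We use this density twice.

First, \eqref{eq:tilt} determines $\E[Ve^{-\avg{\eta,f}}]$ for all $V\in L^2(\sigma(\xi))$. It hence determines the law of $(\eta,\xi,D)$, in terms of the data listed in the proposition. So the triples converge without passing to a subsequence.

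Second, \eqref{eq:tilt} says that $\eta\sim\Cox(e^{\alpha g^\ell}\ZDM)$ under the probability measure $Y_\ell\,d\P$. By \eqref{eq:linear}, $\E[Y_\ell\,G_f(\eta,g)]=0$ for every $\ell$. Therefore
\[
\E[G_f(\eta,g)\mid\xi]=0\qquad\text{for each deterministic }g\in C(U).
\]
This gives $\E\,G_f(\eta,D')=0$ for every $\xi$-measurable $D'$ with countably many values in $C(U)$. Since $C(U)$ is separable, $D$ is a pointwise limit of such $D'$. By dominated convergence, $\E\,G_f(\eta,D)=0$.

Combining this with \eqref{eq:shift}, applied to $\varphi_\epsilon=X_\epsilon$ and $g_\epsilon=D_\epsilon$, we obtain
\[
\E e^{-\avg{\eta_\epsilon(X_\epsilon+D_\epsilon),f}}\to\E e^{-\avg{\eta,f^D}}=\E e^{-\avg{e^{\alpha D}\zeta(\eta),\bar f}} .
\]
The right-hand side is the Laplace functional of $\Cox(e^{\alpha D}\zeta(\eta))$. By (i), $\zeta(\eta)$ has the law of $\ZDM$. Thus $(D,\zeta(\eta))$ is the required coupling.
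\end{proof}

\begin{remark}
In the application to Theorem~\ref{thm:main}, the joint law of $\zeta(\eta)$ and $W$ does not depend on $z$ or $\beta$. Comparing \eqref{eq:onU} with the case $z=0$ therefore gives $\ZDM^\SG=e^{\alpha\Phi^\Delta}\ZDM^\GFF$ on a common probability space, where $\ZDM^\GFF$ is the random measure for the massive GFF on the torus. A formula of this form was anticipated in \cite[Section 1.1]{BH}, with $\ZDM^\GFF$ the critical multiplicative chaos. We neither use nor prove that last identification.
\end{remark}

\end{document}
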